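\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,enumerate,amsthm}

\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bonds}{{\bf B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\rhob}{\overline{\rho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the index bound for charges in 2D quantum spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naaijkens showed that the Kosaki-Longo index of a two-cone inclusion bounds the number of cone localisable charges of a two-dimensional quantum spin model, as well as the sum of the squares of their statistical dimensions. We derive both bounds from Schur's lemma and one application of the Pimsner-Popa inequality, with no further subfactor theory. The same argument gives a form of the second bound that does not presuppose conjugate charges. We also give a short proof that the cone index of the toric code is four, by splitting operators into the diagonals of their matrices in the basis of excitations.
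\end{abstract}

\section{Introduction}
In the thermodynamic limit, the anyons of a two-dimensional quantum spin model appear as classes of irreducible representations that can be localised in cones~\cite{Naa11}. String operators often supply a list of such representations, but they do not show that the list is complete. Naaijkens~\cite{Naa13} proved that completeness can be certified by computing the index of a subfactor. The purpose of this note is to give an elementary proof of his theorem, and of its application to Kitaev's toric code~\cite{Kit}.

The index was introduced by Jones~\cite{Jones} and extended to infinite factors by Kosaki~\cite{Kosaki} and Longo~\cite{Longo}. As in~\cite{Naa13}, we define it by the inequality of Pimsner and Popa~\cite{PP}. For an inclusion $\alg{N} \subset \alg{M}$ of infinite factors, $[\alg{M}:\alg{N}]$ is the infimum of the numbers $\mu$ for which some normal conditional expectation $\cE$ of $\alg{M}$ onto $\alg{N}$ satisfies
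\begin{equation}
  \label{eq:pp}
  X \leq \mu\, \cE(X) \quad \textrm{for all positive } X \in \alg{M}.
\end{equation}
It is infinite if there is no such $\mu$. This definition is all that we will use about the index.

The relevant inclusion comes from a union $\Gamma$ of two separated cones. The small algebra is generated by the observables in $\Gamma$, and the large one consists of all operators commuting with the observables outside $\Gamma$. The main result of~\cite{Naa13} says that its index is at least the number of charges, and at least $\sum_i d(\rho_i)^2$ when the charges $\rho_i$ have conjugates. The proof is by reference to two arguments of Kawahigashi, Longo and M\"uger for nets on the line. The first bound uses the Jones extension and its dual conditional expectation~\cite[Lemma 13]{KLM}. The second locates subsectors of the canonical endomorphism, and then uses the behaviour of dimensions under sums and products of sectors and their relation to the index~\cite[Thm.~9, Cor.~10]{KLM}.

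We replace both arguments by a Bessel inequality with a three-line proof. Applied to the unitaries that transport charges from one cone to the other, it gives the first bound. Applied to the same unitaries multiplied by solutions of the conjugate equations, it gives the second. These ingredients have antecedents. The orthogonality of the transporters, and its proof from the split property, are taken from~\cite[Lemma 13]{KLM}, and intertwiners of the second kind occur in~\cite[Thm.~9]{KLM}. Bessel inequalities belong to the theory of Pimsner-Popa bases~\cite{PP,BDH,FK}, and the use of charge transport to build left inverses goes back to~\cite{DHR}. Our observation is that they suffice: the dimensions can be read off directly from the conjugate equations.

Most of the work in~\cite{Naa13} goes into the toric code. There the large algebra is determined with a commutation theorem of Rieffel and Van Daele~\cite{RvD}, and is then identified with a crossed product. We show instead that the small algebra is the fixed point algebra of two commuting parity operators, after which~\eqref{eq:pp} with $\mu = 4$ is immediate. The method is a Fourier expansion, in the spirit of the commutation theorem for regular representations~\cite{Tak}. The role of the parities as charge measurements is discussed in~\cite{FNO}. The charges of all quantum double models have since been classified by different methods~\cite{BV}, and there are now general criteria for Haag duality~\cite{OPR,NPW,LvL}. The criterion of~\cite{LvL} detects the failure of duality for two cones, but does not give the index.

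Section~\ref{sec:charges} fixes the setting. The index bounds are proved in Section~\ref{sec:index}, and the toric code is treated in Section~\ref{sec:toric}.

\section{Charges and their conjugates}\label{sec:charges}
Our assumptions are those of~\cite{Naa13}. Each bond of the lattice $\mathbb{Z}^2$ carries a full matrix algebra. The set of bonds is $\bonds$, the quasi-local algebra is $\alg{A}$, and $\alg{A}(\Lambda)$ is the $C^*$-subalgebra belonging to $\Lambda \subset \bonds$. Thus $\alg{A}(\Lambda)$ and $\alg{A}(\Lambda^c)$ commute and generate $\alg{A}$. A \emph{cone} is the set of bonds whose interior meets a given sector of the plane, of opening angle less than $\pi$.

Fix an irreducible representation $\pi_0$ on a Hilbert space $\mc{H}$, identify $A$ with $\pi_0(A)$, and put
\[
  \cR(\Lambda) = \alg{A}(\Lambda)'', \qquad \hR(\Lambda) = \alg{A}(\Lambda^c)'.
\]
By irreducibility $\cR(\Lambda)' \cap \hR(\Lambda) = \mathbb{C} I$, so $\cR(\Lambda) \subset \hR(\Lambda)$ is an inclusion of factors.

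\begin{definition}
\emph{Haag duality} means that $\cR(\Lambda) = \hR(\Lambda)$ for all cones $\Lambda$. The \emph{distal split property}, for a given relation $\ll$ on cones, means that whenever $\Lambda_1 \ll \Lambda$ we have $\Lambda_1 \subset \Lambda$ and some Type I factor lies between $\cR(\Lambda_1)$ and $\cR(\Lambda)$. The set $\mc{C}^2$ consists of the unions $\Lambda_1 \cup \Lambda_2$ of two cones such that $\Lambda_1 \ll \Lambda$ and $\Lambda_2 \subset \Lambda^c$ for some cone $\Lambda$.
\end{definition}

We assume both properties, that $\mc{C}^2$ is non-empty, and that $\cR(\Gamma)$ is an infinite factor for $\Gamma \in \mc{C}^2$.

A \emph{sector}, or charge, is a unitary equivalence class of irreducible representations $\pi$ of $\alg{A}$ obeying the selection criterion
\begin{equation}
  \label{eq:select}
  \pi \upharpoonright \alg{A}(\Lambda^c) \cong \pi_0 \upharpoonright \alg{A}(\Lambda^c) \quad \textrm{for every cone } \Lambda.
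\end{equation}
For any cone $\Lambda$, a sector therefore has a representative $\rho$ on $\mc{H}$ that is \emph{localised} in $\Lambda$, meaning that $\rho(A) = A$ on $\alg{A}(\Lambda^c)$. Then $\rho(\alg{A}(\Lambda))$ commutes with $\alg{A}(\Lambda^c)$, so it lies in $\cR(\Lambda)$ by Haag duality. If a unitary $V$ intertwines $\rho$ with a representative localised in a disjoint cone, then $\rho(A) = V^* A V$ on $\alg{A}(\Lambda)$. This formula extends $\rho \upharpoonright \alg{A}(\Lambda)$ to a normal endomorphism of $\cR(\Lambda)$, again written $\rho$. In this way the sectors are the classes of irreducible localised transportable endomorphisms.

\begin{definition}
Let $\rho$ represent a sector and be localised in a cone $\Lambda$. A \emph{conjugate} of $\rho$ is a representative $\rhob$ of a sector, localised in $\Lambda$, together with $R, \Rb \in \cR(\Lambda)$ such that
\begin{gather}
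  R A = \rhob(\rho(A)) R, \qquad \Rb A = \rho(\rhob(A)) \Rb \qquad (A \in \cR(\Lambda)), \label{eq:intertw} \\
  \Rb^* \rho(R) = R^* \rhob(\Rb) = I, \qquad R^* R = \Rb^* \Rb = d(\rho) I. \label{eq:conj}
\end{gather}
The number $d(\rho)$ is the \emph{statistical dimension}.
\end{definition}

This is the usual notion~\cite{LR}, as used in~\cite[Sect.~3]{Naa13}. Asking $\rhob$ to be irreducible is no restriction, since a conjugate of an irreducible object is irreducible~\cite[Sect.~2]{LR}. The existence of a conjugate and the value of $d(\rho)$ are properties of the sector.

\section{The cone index}\label{sec:index}
The quantity that controls the sectors is the following one.

\begin{definition}
The \emph{cone index} is $\mu_{\pi_0} = \inf_{\Gamma \in \mc{C}^2} [\hR(\Gamma) : \cR(\Gamma)]$.
\end{definition}

Throughout this section we fix $\Gamma = \Lambda_1 \cup \Lambda_2 \in \mc{C}^2$ and a normal conditional expectation $\cE : \hR(\Gamma) \to \cR(\Gamma)$ that satisfies~\eqref{eq:pp} with constant $\mu$. That inequality is used only in the next lemma.

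\begin{lemma}\label{lem:bessel}
Let $X_1, \dots, X_n \in \hR(\Gamma)$ satisfy $\cE(X_i X_j^*) = 0$ for $i \neq j$ and $\cE(X_i X_i^*) \leq I$. Then $\sum_i X_i^* X_i \leq \mu I$.
\end{lemma}
\begin{proof}
The infinite factor $\cR(\Gamma)$ contains isometries $S_1, \dots, S_n$ with orthogonal ranges. For $X = \sum_i S_i X_i$ we have
\[
  X X^* \leq \mu\, \cE(X X^*) = \mu \sum_i S_i \cE(X_i X_i^*) S_i^* \leq \mu I.
\]
Hence $\|X\|^2 \leq \mu$, and $\sum_i X_i^* X_i = X^* X \leq \mu I$.
\end{proof}

Now take $n$ distinct sectors. For the $i$-th one choose representatives $\rho_i$ localised in $\Lambda_1$ and $\sigma_i$ localised in $\Lambda_2$, and a unitary $V_i$ with $V_i \rho_i(A) = \sigma_i(A) V_i$ for all $A \in \alg{A}$. Restricting this relation to $\Gamma^c$, $\Lambda_1$ and $\Lambda_2$ in turn shows that $V_i \in \hR(\Gamma)$ and that
\begin{equation}
  \label{eq:transport}
  V_i \rho_i(A) = A V_i \quad (A \in \cR(\Lambda_1)), \qquad V_i B = \sigma_i(B) V_i \quad (B \in \alg{A}(\Lambda_2)).
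\end{equation}
These charge transporters are orthogonal in the following sense.

\begin{lemma}\label{lem:orth}
Let $C \in \cR(\Lambda_1)$. Then $\cE(V_i C V_j^*) = 0$ for $i \neq j$, and $\phi_i(C) := \cE(V_i C V_i^*)$ lies in $\cR(\Lambda_1)$.
\end{lemma}
\begin{proof}
Put $Y = \cE(V_i C V_j^*)$ and let $B \in \alg{A}(\Lambda_2)$. By~\eqref{eq:transport} we have $V_i C V_j^* \sigma_j(B) = \sigma_i(B) V_i C V_j^*$. Since $\sigma_i(B)$ and $\sigma_j(B)$ belong to $\cR(\Lambda_2) \subset \cR(\Gamma)$, applying $\cE$ gives
\begin{equation}
  \label{eq:Y}
  Y \sigma_j(B) = \sigma_i(B) Y.
\end{equation}
By the split property we can write $\mc{H} = \mc{K}_1 \otimes \mc{K}_2$, with $\cR(\Lambda_1)$ acting on $\mc{K}_1$ and $\cR(\Lambda_2) = I \otimes \mc{B}$. Choose an orthonormal basis of $\mc{K}_1$ and view $Y$ as a matrix of operators $y_{kl}$ on $\mc{K}_2$. All of $\cR(\Gamma)$ commutes with $I \otimes \mc{B}'$, so $y_{kl} \in \mc{B}$.

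Each $I \otimes y_{kl}$ satisfies~\eqref{eq:Y}. As an element of $\cR(\Lambda_2)$ it also commutes with $\alg{A}(\Lambda_2^c)$, on which $\sigma_i$ and $\sigma_j$ are the identity. It therefore intertwines $\sigma_j$ and $\sigma_i$ on all of $\alg{A}$. By Schur's lemma $Y = 0$ if $i \neq j$, while for $i = j$ all $y_{kl}$ are scalars. In that case $Y$ commutes with $\alg{A}(\Lambda_2)$ as well as with $\alg{A}(\Gamma^c)$, so $Y \in \alg{A}(\Lambda_1^c)' = \cR(\Lambda_1)$.
\end{proof}

The map $\phi_i$ is normal, positive and unital. By~\eqref{eq:transport} and the bimodule property of $\cE$ it is a left inverse of $\rho_i$:
\begin{equation}
  \label{eq:left}
  \phi_i\big(\rho_i(A)\, C\, \rho_i(A')\big) = A\, \phi_i(C)\, A' \qquad (A, A', C \in \cR(\Lambda_1)).
\end{equation}
We can now prove the main result, which is~\cite[Thm.~3.6]{Naa13}.

\begin{theorem}\label{thm:bound}
There are at most $\lfloor \mu_{\pi_0} \rfloor$ sectors. If every sector has a conjugate, then $\sum_i d(\rho_i)^2 \leq \mu_{\pi_0}$, the sum running over all sectors.
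\end{theorem}
\begin{proof}
We may suppose that $\mu_{\pi_0}$ is finite. It suffices to prove both bounds for any $n$ distinct sectors and with $\mu$ in place of $\mu_{\pi_0}$, for all $\Gamma$, $\cE$ and $\mu$ as above.

By Lemma~\ref{lem:orth} the unitaries $V_i$ satisfy $\cE(V_i V_j^*) = \delta_{ij} I$. Lemma~\ref{lem:bessel} then gives $n \leq \mu$.

Suppose that $\rho_i$ has a conjugate $(\rhob_i, R_i, \Rb_i)$, and write $d_i = d(\rho_i)$. By~\eqref{eq:intertw} the operator $\Rb_i \Rb_i^*$ commutes with $\rho_i(\rhob_i(\alg{A}(\Lambda_1)))$, so by~\eqref{eq:left} the operator $\phi_i(\Rb_i \Rb_i^*)$ commutes with $\rhob_i(\alg{A}(\Lambda_1))$. As it lies in $\cR(\Lambda_1)$, it also commutes with $\rhob_i(\alg{A}(\Lambda_1^c)) = \alg{A}(\Lambda_1^c)$. Since $\rhob_i$ is irreducible, it is a scalar $c_i I$. By~\eqref{eq:conj} and~\eqref{eq:left},
\[
  c_i d_i I = R_i^* \phi_i(\Rb_i \Rb_i^*) R_i = \phi_i\big(\rho_i(R_i)^* \Rb_i \, \Rb_i^* \rho_i(R_i)\big) = \phi_i(I) = I.
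\]
Together with Lemma~\ref{lem:orth}, this shows that $X_i = \sqrt{d_i}\, V_i \Rb_i$ satisfies $\cE(X_i X_j^*) = \delta_{ij} I$. But $X_i^* X_i = d_i^2 I$, so Lemma~\ref{lem:bessel} gives $\sum_i d_i^2 \leq \mu$.
\end{proof}

The two lemmas also give a form of the second bound in which conjugates do not appear. It will not be needed later, but it shows that a finite cone index forces every sector to have finite index.

\begin{proposition}
For any $n$ distinct sectors,
\[
  \sum_{i=1}^n [\cR(\Lambda_1) : \rho_i(\cR(\Lambda_1))] \leq [\hR(\Gamma) : \cR(\Gamma)].
\]
\end{proposition}
\begin{proof}
Let $0 < c_i < [\cR(\Lambda_1) : \rho_i(\cR(\Lambda_1))]$. We have to show that $\sum_i c_i \leq \mu$. By~\eqref{eq:left}, $\rho_i \circ \phi_i$ is a normal conditional expectation onto $\rho_i(\cR(\Lambda_1))$. Hence there are a positive $C_i \in \cR(\Lambda_1)$ and an $\varepsilon > 0$ such that $C_i \not\leq c_i \rho_i(H_i)$, where $H_i = \phi_i(C_i) + \varepsilon I$. Then $A_i = \rho_i(H_i^{-1/2}) C_i^{1/2}$ satisfies $\phi_i(A_i A_i^*) \leq I$ and $\|A_i\|^2 > c_i$. So the spectral projection $P_i$ of $A_i^* A_i$ for $(c_i, \infty)$ is non-zero.

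Projections in a factor are comparable. There are therefore a projection $P \neq 0$ and partial isometries $U_i \in \cR(\Lambda_1)$ with $U_i^* U_i = P$ and $U_i U_i^* \leq P_i$. By Lemma~\ref{lem:orth} the operators $X_i = V_i A_i U_i$ satisfy the hypotheses of Lemma~\ref{lem:bessel}. Since $X_i^* X_i \geq c_i P$, the claim follows.
\end{proof}

\section{The toric code}\label{sec:toric}
In the toric code each bond $b$ carries a qubit, with Pauli matrices $\sigma^x_b$ and $\sigma^z_b$. By a \emph{site} we mean a vertex or a plaquette. For a vertex $s$ let $G_s$ be the product of $\sigma^x_b$ over the four bonds at $s$, and for a plaquette $s$ let it be the product of $\sigma^z_b$ over the four sides of $s$. There is a unique state with value $1$ on every $G_s$, and it is pure~\cite[Sect.~2]{Naa11}. Let $(\pi_0, \mc{H}, \Omega)$ be its GNS representation, so that $G_s \Omega = \Omega$.

We start from the same two earlier results as~\cite{Naa13}.
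\begin{enumerate}[(a)]
\item The assumptions of Section~\ref{sec:charges} hold. Haag duality and the distal split property are proved in~\cite{Naa12}, for a relation $\ll$ that holds in particular when $\Lambda_1 \subset \Lambda$ and no $G_s$ acts on both $\Lambda_1$ and $\Lambda^c$. The cone algebras, and hence the $\cR(\Gamma)$, are infinite factors~\cite[Thm.~5.1]{Naa11}.
\item There are at least four sectors: the vacuum and three sectors obtained from semi-infinite strings~\cite[Sect.~3]{Naa11}.
\end{enumerate}
In view of Theorem~\ref{thm:bound}, what remains is to find one $\Gamma \in \mc{C}^2$ of index at most four.

We first describe a basis of $\mc{H}$. Call a finite set of sites \emph{even} if it contains an even number of vertices and an even number of plaquettes. The even sets form a group $D$ under symmetric difference, written $+$. A \emph{Pauli operator} is a finite product $F$ of matrices $\sigma^x_b$ and $\sigma^z_b$. Its \emph{syndrome} $\partial F$ is the set of sites $s$ for which $G_s$ anti-commutes with $F$. The syndrome of $\sigma^z_b$ consists of the two endpoints of $b$, that of $\sigma^x_b$ of the two plaquettes next to $b$, and $\partial(FF') = \partial F + \partial F'$. So the syndromes are exactly the elements of $D$.

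If $\partial F = \emptyset$, then $F$ is made of closed loops on the lattice and on its dual. It is then, up to sign, the product of the $G_s$ that these loops enclose, and $F\Omega = \pm\Omega$. For each $a \in D$ choose a Pauli operator $F_a$ with syndrome $a$ and put $e_a = F_a \Omega$. It follows that
\begin{equation}
  \label{eq:basis}
  F e_a = \pm e_{a + \partial F}, \qquad
  G_s e_a = \begin{cases} -e_a & s \in a, \\ \phantom{-}e_a & s \notin a. \end{cases}
\end{equation}
The $e_a$ are thus orthonormal, and they form a basis because $\Omega$ is cyclic.

\begin{definition}
For $\Lambda \subset \bonds$, let $\Sigma(\Lambda)$ be the set of sites $s$ such that $G_s$ acts on some bond of $\Lambda$. We call $\Lambda$ \emph{connected} if any two vertices in $\Sigma(\Lambda)$ are joined by a path in $\Lambda$, and any two plaquettes in $\Sigma(\Lambda)$ by a dual path that crosses only bonds of $\Lambda$.
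\end{definition}

Note that $G_s \in \alg{A}(\Lambda^c)$ when $s \notin \Sigma(\Lambda)$. If $\Lambda$ is connected, every even subset of $\Sigma(\Lambda)$ is the syndrome of a Pauli operator in $\alg{A}(\Lambda)$: pair up its sites and join each pair by a string.

Given $\Lambda_1$, define commuting self-adjoint unitaries by
\[
  W_v e_a = (-1)^{n_v(a)} e_a, \qquad W_p e_a = (-1)^{n_p(a)} e_a,
\]
where $n_v(a)$ and $n_p(a)$ count the vertices and the plaquettes in $a \cap \Sigma(\Lambda_1)$. They measure the total charge in $\Lambda_1$. For a Pauli operator $F$, equation~\eqref{eq:basis} gives
\begin{equation}
  \label{eq:parity}
  W_v F W_v = (-1)^{n_v(\partial F)} F, \qquad W_p F W_p = (-1)^{n_p(\partial F)} F.
\end{equation}
The key lemma says that these two parities account for the whole difference between $\cR(\Gamma)$ and $\hR(\Gamma)$.

\begin{lemma}\label{lem:fixed}
Let $\Gamma = \Lambda_1 \cup \Lambda_2$, where $\Lambda_1$, $\Lambda_2$ and $\Gamma^c$ are connected and $\Sigma(\Lambda_1) \cap \Sigma(\Lambda_2) = \emptyset$. Then $\cR(\Gamma) = \hR(\Gamma) \cap \{W_v, W_p\}'$.
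\end{lemma}

We prove this one diagonal at a time. Let $P_a$ be the projection onto $\mathbb{C} e_a$. For a bounded operator $X$ and $t \in D$, the $t$-th \emph{diagonal} of $X$ is the strongly convergent sum $X_t = \sum_{a \in D} P_{a+t} X P_a$.

\begin{lemma}\label{lem:diag}
If $X$ commutes with a Pauli operator, then so does each $X_t$. If a von Neumann algebra contains every $X_t$, then it contains $X$.
\end{lemma}
\begin{proof}
For a Pauli operator $F$ we have $F P_a F^* = P_{a + \partial F}$, hence $F X_t F^* = (F X F^*)_t$. This proves the first claim. For the second, note that $\sum_t X_t e_b = X e_b$ and $\sum_t X_t^* e_a = X^* e_a$ in norm. If $Z$ commutes with every $X_t$, then
\[
  \langle e_a, Z X e_b \rangle = \sum_t \langle e_a, Z X_t e_b \rangle = \sum_t \langle X_t^* e_a, Z e_b \rangle = \langle e_a, X Z e_b \rangle.
\]
So $Z$ commutes with $X$, and the bicommutant theorem applies.
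\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
For $b \in \Gamma$, the syndromes of $\sigma^x_b$ and $\sigma^z_b$ lie either inside $\Sigma(\Lambda_1)$ or outside it. By~\eqref{eq:parity}, $\cR(\Gamma)$ therefore commutes with $W_v$ and $W_p$.

Conversely, let $X \in \hR(\Gamma)$ commute with $W_v$ and $W_p$. The Pauli operators in $\alg{A}(\Gamma^c)$ generate that algebra, so by Lemma~\ref{lem:diag} each $X_t$ lies in $\hR(\Gamma)$. By the same lemma it is enough to show that each non-zero $X_t$ lies in $\cR(\Gamma)$.

If $X_t \neq 0$, then $\langle e_{a+t}, X e_a \rangle \neq 0$ for some $a$. A diagonal operator commuting with $X$ must then have the same eigenvalue on $e_a$ and $e_{a+t}$. For the $G_s$ with $s \notin \Sigma(\Gamma)$ this gives $t \subset \Sigma(\Lambda_1) \cup \Sigma(\Lambda_2)$. For $W_v$ and $W_p$ it shows that $t \cap \Sigma(\Lambda_1)$ is even, and hence so is $t \cap \Sigma(\Lambda_2)$. Since $\Lambda_1$ and $\Lambda_2$ are connected, $t = \partial F$ for a Pauli operator $F \in \alg{A}(\Gamma)$.

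The operator $Y = F^* X_t$ lies in $\hR(\Gamma)$ and is diagonal, say $Y e_a = f(a) e_a$. Suppose that $a, a' \in D$ agree outside $\Sigma(\Gamma^c)$. Since $\Gamma^c$ is connected, $a + a'$ is the syndrome of a Pauli operator in $\alg{A}(\Gamma^c)$. That operator commutes with $Y$ and sends $e_a$ to $\pm e_{a'}$, so $f(a) = f(a')$. In other words, $Y$ is a scalar on each joint eigenspace of the $G_s$ with $s \notin \Sigma(\Gamma^c)$. These $G_s$ belong to $\alg{A}(\Gamma)$, so every element of $\alg{A}(\Gamma)'$ preserves their joint eigenspaces and commutes with $Y$. Hence $Y \in \cR(\Gamma)$, and $X_t = FY \in \cR(\Gamma)$.
\end{proof}

This yields the classification of the charges, which is~\cite[Thm.~4.9]{Naa13}.

\begin{theorem}\label{thm:toric}
The toric code has cone index $\mu_{\pi_0} = 4$ and exactly four sectors, the vacuum included.
\end{theorem}
\begin{proof}
Let $\Lambda_1$, $\Lambda_2$ and $\Lambda$ be the cones given by the quadrants $\{x, y \geq 3\}$, $\{x, y \leq -3\}$ and $\{x, y \geq 0\}$. Then $\Lambda_1 \ll \Lambda$ and $\Lambda_2 \subset \Lambda^c$, so $\Gamma = \Lambda_1 \cup \Lambda_2$ is in $\mc{C}^2$. The first two quadrants and the region between them are connected, and no $G_s$ acts on both $\Lambda_1$ and $\Lambda_2$. Thus Lemma~\ref{lem:fixed} applies.

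By~\eqref{eq:parity}, conjugation by $W_v$ or $W_p$ preserves $\alg{A}(\Gamma^c)$, and hence its commutant $\hR(\Gamma)$. By Lemma~\ref{lem:fixed} the average
\[
  \cE(X) = \tfrac{1}{4} \big( X + W_v X W_v + W_p X W_p + W_v W_p X W_p W_v \big)
\]
is then a normal conditional expectation of $\hR(\Gamma)$ onto $\cR(\Gamma)$. For positive $X$ all four terms are positive, so $X \leq 4\, \cE(X)$. If $N$ is the number of sectors, (b) and Theorem~\ref{thm:bound} now give
\[
  4 \leq N \leq \mu_{\pi_0} \leq [\hR(\Gamma) : \cR(\Gamma)] \leq 4. \qedhere
\]
\end{proof}

\begin{remark}
The proof shows that the index is four for every $\Gamma \in \mc{C}^2$ that satisfies the hypotheses of Lemma~\ref{lem:fixed}. For such $\Gamma$ the transporters $V_1, \dots, V_4$ generate $\hR(\Gamma)$ over $\cR(\Gamma)$. This fact is the main step towards the index in~\cite[Lemma 4.1]{Naa13}, whereas here it is a consequence. Indeed, for $X \in \hR(\Gamma)$ put $Y = X - \sum_i \cE(X V_i^*) V_i$, so that $\cE(Y V_j^*) = 0$ for all $j$. After rescaling $X$ we may assume $\|Y\| \leq 1$. Lemma~\ref{lem:bessel}, applied to $V_1, \dots, V_4, Y$, gives $4I + Y^* Y \leq 4I$. Hence $Y = 0$.
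\end{remark}

\end{document}
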